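\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\per}{per}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[The Generic K3 Surface]{Franchetta's Problem and the Index of the Generic K3 Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

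\maketitle

\section{Introduction}

The generic K3 surface of genus $g\ge 3$ is the fiber $X_g$ of the universal family over the generic point of $\F_g$, the moduli space of complex K3 surfaces with a primitive polarization of degree $2g-2$. It is a surface over the function field $K_g$ of $\F_g$. A line bundle or a zero-cycle on $X_g$ amounts to a rule that assigns such an object to each sufficiently general polarized K3 surface and depends rationally on the moduli. Franchetta's problem is to find all such rules. For curves of genus $g\ge3$ the answer is that the Picard group of the generic curve is generated by the canonical class \cite{harer,arb-corn,mestrano}. In particular, the greatest common divisor of the degrees of its closed points, its \emph{index}, is $2g-2$.

For K3 surfaces the problem has two halves. The first is O'Grady's question \cite{ogrady} whether every zero-cycle on $X_g$ is, geometrically, a multiple of the Beauville--Voisin class $o$ of degree one \cite{b-v}. Pavic, Shen and Yin \cite{p-s-y} answered it positively when $g\le 10$ and when $g=12,13,16,18,20$, using Mukai's models, and Bergeron and Li \cite{bergeron-li} proved a cohomological version in every genus. These results concern Chow groups tensored with $\mathbb Q$. They leave open the second half, the counterpart of the number $2g-2$: which multiples of $o$, and which multiples of the polarization, are defined over $K_g$? To our knowledge the answer was available only in small genera, where it can be extracted from a projective model.

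In this paper we settle the second half for all $g\ge 3$. We prove nothing new about the first. The result for zero-cycles, established in Section~\ref{cycles}, is
$$
\ind X_g=\frac{24}{\gcd(g^2,12)}.
$$
So the index is $2$, $6$, $8$ or $24$ according to the residue of $g$ modulo $6$. It is never $1$, and it need not divide $2g-2$. When $g$ is prime to $6$, the second Chern class already has the least possible positive degree.

The reason that $2g-2$ can fail to be a degree is that the polarization need not come from a line bundle on $X_g$. The obstruction is a Brauer class $\beta_g\in\Br K_g$, similar to the obstruction to Poincar\'e bundles studied by Mestrano and Ramanan for curves \cite{m-r}. In Section~\ref{picard} we show that its period and index are
$$
\per\beta_g=\gcd(g+1,12),\qquad \ind\beta_g=\gcd(g+1,24).
$$
The first formula determines $\Pic X_g$. The second determines the dimensions of the linear subsystems of the polarization that can be chosen rationally. In Section~\ref{embedded} we replace the moduli space by the Hilbert scheme of K3 surfaces in $\P^g$, over which $\beta_g$ vanishes, and find that the index of the generic surface becomes $\gcd(24,2g-2)$.

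The upper bounds follow from Riemann--Roch and Chern classes. That the index of a K3 surface divides $24$ and all intersection numbers of line bundles is well known; see \cite{h-t}. The lower bounds cannot come from a parametrization of $\F_g$, which is of general type for large $g$ \cite{g-h-s}. We use instead the fact, recalled in Section~\ref{spec}, that every polarized K3 surface of genus $g$ over every extension of $\C$ is a specialization of $X_g$. It is then enough to find, for each $g$ and each prime, one surface over one field that attains the bound. Our surfaces carry a pencil $f$ of curves of genus one, and we reach all genera by adding multiples of $f$ to a fixed class. Beauville \cite{beauville} used polarizations of this shape to answer O'Grady's question along a hypersurface of $\F_g$. We combine them with conics and Severi--Brauer varieties in Sections~\ref{covers} and~\ref{severi}.

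\section{Polarized K3 Surfaces and Moduli}\label{moduli}

All fields in this paper contain $\C$. We fix $g\ge 3$ and put
$$
d=g-1 .
$$
The index $\ind P$ of a variety $P$ over a field $F$ is the greatest common divisor of the degrees of its closed points. The period $\per\beta$ of a class $\beta\in\Br F$ is its order, and its index $\ind\beta$ is the degree of the division algebra that represents it. We refer to \cite{g-s} for central simple algebras and their Severi--Brauer varieties $\SB(A)$.

Let $P$ be a smooth, projective, geometrically integral variety over $F$, and let $\overline P$ be its base change to an algebraic closure. There is an exact sequence
\begin{equation}\label{hs}
0\to\Pic P\to(\Pic\overline P)^{\Gal(\overline F/F)}\stackrel{\beta}{\longrightarrow}\Br F\to\Br P .
\end{equation}
The homomorphism $\beta$ is compatible with pullback and with extension of the field. When $P=\SB(A)$ it takes $\O(1)$ to $\pm[A]$. The sign depends on conventions and will not matter.

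\begin{lemma}\label{twisted}
Let $L$ be a line bundle on $\overline P$ whose class $\mu$ is Galois invariant.
\begin{enumerate}
\item[(a)] For each vector bundle $E$ on $P$, the index of $\beta(\mu)$ divides $\chi(\overline P,E\otimes L)$.
\item[(b)] If the index of $\beta(\mu)$ divides $r$, then $L^{\oplus r}$ descends to $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a finite Galois extension $F'/F$ over which $L$ is defined, together with isomorphisms $\sigma^\ast L\to L$ for $\sigma\in\Gal(F'/F)$. They satisfy the descent condition up to a $2$-cocycle $c$, which represents $\beta(\mu)$. An $F'$-vector space with a semilinear Galois action twisted by $c$ is a module over the corresponding crossed product algebra. The $F'$-dimensions of such modules are exactly the multiples of $\ind\beta(\mu)$. Each $H^i(P_{F'},E\otimes L)$ is such a module, which gives (a). For (b), tensor $L$ with an $r$-dimensional space carrying an action twisted by $c^{-1}$. The result has a genuine descent datum.
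\end{proof}

A \emph{polarized K3 surface of genus $g$} over $F$ is a K3 surface $S$ over $F$ together with a Galois invariant class $\lambda\in\Pic\overline S$ that is ample, primitive, and satisfies $\lambda^2=2d$. A family of them is a smooth proper morphism $\pi:\cS\to T$ with a section of $\Pic_{\cS/T}$ that has these properties on each fiber. Such families form a smooth, irreducible, separated Deligne--Mumford stack $\F_g$ of finite type over $\C$ \cite[Chapters 5 and 6]{huybrechts}. A very general member has Picard group $\Z\lambda$ and, since $g\ge3$, has no non-trivial automorphism \cite[Chapter 15]{huybrechts}. Hence $\F_g$ has a dense open substack that is a variety. Its function field is $K_g$, and the universal family restricts to a polarized K3 surface $(X_g,\lambda_g)$ over $K_g$ with $\Pic\overline X_g=\Z\lambda_g$. Set
$$
\beta_g=\beta(\lambda_g)\in\Br K_g .
$$

In a family $\pi:\cS\to T$, the polarization is \'etale locally the class of a line bundle $L$. The sheaf $\pi_\ast L$ is locally free of rank $g+1$ and commutes with base change. The algebras $\mathcal End(\pi_\ast L)$ glue to an Azumaya algebra $\cA$ on $T$, whose class at each point is $\pm\beta(\lambda)$. Denote by
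$$
\T_g\to\F_g
$$
the $PGL_{g+1}$-torsor of trivializations of $\cA$. It is irreducible. Write $K_g'$ for its function field and $X_g'$ for the base change of $X_g$ to $K_g'$.

A point of $\T_g$ is a polarized K3 surface with projective coordinates on the target of the map defined by $|\lambda|$. For a general surface this map is an embedding \cite{saint-donat}. So $K_g'$ is the function field of the component of the Hilbert scheme that parametrizes primitively polarized K3 surfaces of degree $2g-2$ in $\P^g$, and $X_g'$ is the generic such surface.

\section{Specialization}\label{spec}

The surfaces that we will use often have automorphisms, so they need not lie in the part of $\F_g$ that is a variety. They are nonetheless specializations of $X_g$, because the stack is smooth.

\begin{proposition}\label{versal}
Let $(S,\lambda)$ be a polarized K3 surface of genus $g$ over a field $F$. Then
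$$
\ind S\mid\ind X_g,\qquad \per\beta(\lambda)\mid\per\beta_g,\qquad \ind\beta(\lambda)\mid\ind\beta_g .
$$
If $\beta(\lambda)=0$, then also $\ind S\mid\ind X_g'$.
\end{proposition}

\begin{proof}
First consider a family of polarized K3 surfaces over a discrete valuation ring. The closure of a closed point of the generic fiber is finite and flat over the ring, so it meets the special fiber in a zero-cycle of the same degree. Next, the scheme of right ideals of reduced dimension $r$ in an Azumaya algebra is proper, and for $r$ between $1$ and the degree it has a point over a field exactly when the index divides $r$. Apply this to $\cA$, and then to its tensor powers with $r=1$. We find that each of the three invariants of the special fiber divides that of the generic fiber.

The same is then true over any regular local ring $R$. Indeed, if $x_1,\dots,x_n$ is a regular system of parameters, the fraction fields of $R/(x_1,\dots,x_{i-1})$ and $R/(x_1,\dots,x_i)$ are the fraction field and the residue field of a discrete valuation ring.

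Every point of an algebraic stack with values in a field lifts, over the same field, to an affine scheme that is smooth over the stack \cite[Th\'eor\`eme 6.3]{l-mb}. Choose such a scheme $V\to\F_g$ for the point $(S,\lambda)$. Let $R$ be the local ring of $V\otimes_\C F$ at the resulting rational point. It is regular, has residue field $F$, and carries a family with special fiber $(S,\lambda)$. As $\Spec R\to\F_g$ is flat, it takes the generic point to the generic point. The generic fiber is therefore a base change of $(X_g,\lambda_g)$. A field extension replaces each of the three invariants by a divisor, and the first assertion follows.

If $\beta(\lambda)=0$, the point $(S,\lambda)$ lifts to an $F$-point of the smooth stack $\T_g$. The same argument, applied to $\T_g$, gives the second assertion.
\end{proof}

\section{Generic Covers of Rational Surfaces}\label{covers}

Let $P$ be a smooth, projective, geometrically integral surface over a field $F_0$. Let $\V$ and $\W$ be the total spaces of two vector bundles on $P$, the second globally generated, and let
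$$
\phi:\V\to\W
$$
be a finite flat morphism over $P$ of degree $n$. Regard $H=H^0(P,\W)$ as an affine space, and let $F=F_0(H)$ be its function field. The \emph{generic cover} attached to $\phi$ is the inverse image $S\subset\V_F$ of the generic section of $\W$. The projection $\pi:S\to P_F$ is finite and flat of degree $n$.

The next lemma is the integral form of the standard incidence argument, used for instance in \cite{p-s-y} and \cite{beauville}.

\begin{lemma}\label{cover}
The surface $S$ is smooth over $F$, and $\ind S=n\cdot\ind P$.
\end{lemma}

\begin{proof}
The surface $S$ is the generic fiber over $H$ of
$$
\cS=\{(v,s)\in\V\times H:\phi(v)\text{ lies on the section }s\}.
$$
Since $\W$ is globally generated, $\cS\to\V$ is a torsor under a vector bundle. So $\cS$ is smooth, and hence so is $S$. By \cite[Proposition 1.9]{fulton}, the flat pullbacks
$$
\CH^2(P)\to\CH^2(\V)\to\CH^2(\cS)
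$$
are surjective. So is the restriction $\CH^2(\cS)\to\CH^2(S)$, as one sees by taking closures. Thus $\CH_0(S)$ is generated by the cycles $\pi^\ast[x_F]$, where $x$ is a closed point of $P$. Such a cycle has degree $n\deg x$.
\end{proof}

We use three kinds of cover. In each case $\phi$ is described over $\overline F_0$, and $\omega$ is the canonical bundle of $P$.
\begin{enumerate}
\item[($n=2$)] The surface $\overline P$ is $\P^1\times\P^1$ or the blow-up $\mathbb F_1$ of the plane at a point, and $\phi:\omega^{-1}\to\omega^{-2}$ is $w\mapsto w^2$.
\item[($n=3$)] The surface $\overline P$ is $\P^1\times\P^1$, and $\phi:\O(1,1)\to\O(3,3)$ is $w\mapsto w^3$.
\item[($n=4$)] The surface $\overline P$ is $\P^1\times\P^1$, and $\phi:\O(1,1)^{\oplus2}\to\O(2,2)^{\oplus2}$ is $(w_1,w_2)\mapsto(w_1^2,w_2^2)$.
\end{enumerate}
By adjunction, the canonical bundle of $S$ is the pullback of $\omega\otimes\det\V^{-1}\otimes\det\W$, which is trivial in each case. The sheaf $\pi_\ast\O_{\overline S}$ is, respectively,
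\begin{equation}\label{push}
\O\oplus\omega,\qquad \O\oplus\O(-1,-1)\oplus\omega,\qquad \O\oplus\O(-1,-1)^{\oplus2}\oplus\omega .
\end{equation}
It has $h^0=1$ and $h^1=0$. So $S$ is a K3 surface.

\begin{lemma}\label{primitive}
Suppose that $\overline P=\P^1\times\P^1$, and let $h$ and $f$ be the pullbacks to $\overline S$ of $\O(1,0)$ and $\O(0,1)$. For each $m\ge1$, the class $\lambda=h+mf$ is ample and primitive, and $\lambda^2=2nm$.
\end{lemma}

\begin{proof}
We have $h^2=f^2=0$ and $h\cdot f=n$, and $\lambda$ is ample because $\pi$ is finite. Suppose that $\lambda$ is divisible by a prime $p$. Then $p$ divides $\lambda\cdot f=n$, and $h+m'f$ is divisible by $p$ for some $m'$ with $0\le m'<p$.

If $m'=0$, write $h=p\mu$. Then $\mu^2=0$ and $\mu\cdot\lambda>0$, so $h^0(\mu)\ge2$ by Riemann--Roch, whence $h^0(h)\ge3$. But (\ref{push}) gives $h^0(h)=2$.

If $m'>0$, then $2p^2$ divides $(h+m'f)^2=2nm'$, as the intersection form is even. This forces $n=4$, $p=2$ and $m'=1$. The class $\delta=(h-f)/2$ is then integral, with $\delta^2=-2$ and $\delta\cdot(h+f)=0$. By Riemann--Roch, one of $\pm\delta$ is effective. This contradicts the ampleness of $h+f$.
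\end{proof}

From now on we take
$$
F_0=\C(t_1,t_2,t_3,t_4).
$$
Denote the symbol algebra $(t_1,t_2)_r$ of degree $r$ by $A_r$, and set
$$
Q=A_2,\qquad Q'=(t_3,t_4)_2 .
$$
The algebras $A_r$ and $A_r\otimes Q'$ are division algebras, as they are finite-dimensional central localizations of skew polynomial rings, which are domains. Moreover $2[A_4]=[Q]$. Let $C=\SB(Q)$ and $C'=\SB(Q')$ be the two conics. Then
$$
\ind(\P^1\times C)=\ind(C\times C)=2,\qquad \ind(C\times C')=4 .
$$
The last equality holds because the residue field of a point of $C\times C'$ splits $Q\otimes Q'$.

\begin{proposition}\label{examples}
In each of the following cases there is a polarized K3 surface $(S,\lambda)$ of genus $g$, over a suitable field, with the stated invariants.
\begin{enumerate}
\item[(a)] If $d$ is odd, $\ind S=2$ and $\beta(\lambda)=0$.
\item[(b)] If $d$ is even, $\ind S=8$ and $\per\beta(\lambda)=2$.
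\item[(c)] If $d\equiv0\bmod3$, $\ind S=3$ and $\beta(\lambda)=0$.
\item[(d)] If $d\equiv2\bmod4$, $\ind S=4$ and $\beta(\lambda)=0$.
\item[(e)] If $d\equiv0\bmod4$, $\ind S=8$ and $\beta(\lambda)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case $S$ is a generic cover, and its index is given by Lemma~\ref{cover}. The polarization is pulled back from a Galois invariant class on $\overline P$. Since $F$ is purely transcendental over $F_0$, the map $\Br F_0\to\Br F$ is injective, and we may compute $\beta(\lambda)$ on $P$.

(a) Write $d=2m+1$, so that $m\ge1$. Take the double cover of $P=\mathbb F_1$. Let $h$ be the pullback of the class of a line in the plane, and $f$ the pullback of the class of the ruling. Then $h^2=h\cdot f=2$ and $f^2=0$. The class $\lambda=h+mf$ is that of an ample line bundle, and $\lambda^2=2d$. It is primitive, since $\lambda\cdot f=2$ and $\lambda^2$ is not divisible by $8$.

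In the remaining cases we write $d=nm$ and take for $\lambda$ the class of Lemma~\ref{primitive}.

(b) Take the double cover of $P=C\times C'$. Then $\beta(\lambda)=[Q]+m[Q']$, which has order $2$.

(c) Take the triple cover of $P=\P^1\times\P^1$.

(d) Take the double cover of $P=C\times C$. Here $m$ is odd, so that $\beta(\lambda)=(1+m)[Q]=0$.

(e) Here $n=4$. Take $P=C\times C$ if $m$ is odd and $P=\P^1\times C$ if $m$ is even. Then $\beta(\lambda)$ equals $(1+m)[Q]$ in the first case and $m[Q]$ in the second, so it vanishes. It remains to define $\phi$ over $F_0$. Over $F_1=F_0(\sqrt{t_1})$ the surface $P$ becomes $\P^1\times\P^1$. Let $\phi$ be the Weil restriction, along the \'etale double cover $P_{F_1}\to P$, of the squaring map $\O(1,1)\to\O(2,2)$. Its source and target are vector bundles of rank $2$ on $P$. Over $F_1$ it becomes the product of two squaring maps, as required.
\end{proof}

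\section{K3 Surfaces in Severi--Brauer Varieties}\label{severi}

The covers of the previous section give Brauer classes of period at most $2$. To obtain the periods $3$ and $4$ we use twisted forms of $\P^2\times\P^1$ and $\P^3\times\P^1$. In both cases $h$ and $f$ denote the restrictions of $\O(1,0)$ and $\O(0,1)$ to the surface.

\begin{proposition}\label{three}
If $d\equiv1\bmod3$, there is a polarized K3 surface $(S,\lambda)$ of genus $g$ over $F_0$ for which $\per\beta(\lambda)=3$ and $\ind S$ is divisible by $3$.
\end{proposition}

\begin{proof}
Write $d=3m+1$, so that $m\ge1$. By Bertini's theorem there is a smooth anticanonical divisor $S$ in $\SB(A_3)\times\P^1$. Geometrically it has bidegree $(3,2)$, so it is a K3 surface with $h^2=2$, $h\cdot f=3$ and $f^2=0$. The class $\lambda=h+mf$ is ample, and $\lambda^2=2d$. It is primitive because $\lambda\cdot f=3$ is prime to $\lambda^2$. We have $\beta(\lambda)=\pm[A_3]$. Finally, the residue field of each closed point of $S$ splits $A_3$, so its degree is divisible by $3$.
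\end{proof}

For the period $4$ we have to enlarge the field. We use Merkurjev's index reduction theorem \cite{merkurjev}, \cite[\S30]{e-k-m}: if $D$ is a central division algebra over $F_0$ and $q$ is a non-degenerate quadratic form of dimension at least $3$, then $D$ remains a division algebra over the function field $F_0(q)$ of the quadric $q=0$, unless there is an $F_0$-algebra homomorphism from the even Clifford algebra $C_0(q)$ to $D$.

\begin{lemma}\label{field}
There is an extension $F$ of $F_0$ over which $Q\otimes Q'$ has index at most $2$, while $Q$ and $A_4\otimes Q'$ remain division algebras.
\end{lemma}

\begin{proof}
Let $q$ be an Albert form of $B=Q\otimes Q'$. It has dimension $6$, its even Clifford algebra is $B\times B$, and $B$ fails to be a division algebra over exactly those fields over which $q$ is isotropic \cite[Chapters III and V]{lam}. Take $F=F_0(q)$. Then $B_F$ has index at most $2$.

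By Merkurjev's theorem it suffices to see that neither $Q$ nor $D=A_4\otimes Q'$ contains a copy of $B$. For $Q$ this is clear from the dimensions. If $B\subset D$, then by the double centralizer theorem $D$ is the tensor product of $B$ and a quaternion algebra, so $2[D]=0$. But $2[D]=[Q]\neq0$.
\end{proof}

\begin{proposition}\label{four}
If $d\equiv2\bmod4$, there is a polarized K3 surface $(S,\lambda)$ of genus $g$ over this field $F$ with $\per\beta(\lambda)=4$. If $d\equiv6\bmod8$, then in addition $\ind\beta(\lambda)=8$.
\end{proposition}

\begin{proof}
Write $d=4m+2$ with $m\ge0$, and let $P=(\SB(A_4)\times C')_F$. The class
$$
\beta(\O(2,1))=\pm2[A_4]+[Q']=[Q\otimes Q']
$$
has index at most $2$ over $F$. By Lemma~\ref{twisted}(b), the bundle $\O(2,1)^{\oplus2}$ descends to a vector bundle $E$ on $P$. Geometrically, the zero locus $S$ of a section of $E$ is given by
$$
y_0q_1+y_1q_2=y_0q_3+y_1q_4=0,
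$$
where $y_0,y_1$ are coordinates on $\P^1$ and the $q_i$ are quadratic forms on $\P^3$. The $F$-points of $H^0(P,E)$ are Zariski dense. We can therefore choose the section over $F$ so that $S$ is a smooth surface and the $q_i$ have no common zero.

Then $S$ is a K3 surface, by adjunction and the Lefschetz theorem, and $h^2=h\cdot f=4$, $f^2=0$. The projection $\overline S\to\P^3$ is finite, so $\lambda=h+mf$ is ample even when $m=0$. Its square is $4+8m=2d$. It is primitive, since $\lambda\cdot f=4$ and $\lambda^2$ is not divisible by $8$. We have
$$
\beta(\lambda)=\pm[A_4]+m[Q'].
$$
Twice this class is $[Q]$, which is non-zero over $F$. So its period is $4$. When $d\equiv6\bmod8$ the integer $m$ is odd, and $\beta(\lambda)=\pm[A_4\otimes Q']$ has index $8$ by Lemma~\ref{field}.
\end{proof}

\section{The Picard Group of the Generic K3 Surface}\label{picard}

\begin{theorem}\label{brauer}
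For all $g\ge3$,
$$
\per\beta_g=\gcd(g+1,12)\quad\text{and}\quad\ind\beta_g=\gcd(g+1,24).
$$
\end{theorem}

\begin{proof}
Let $L$ be a line bundle on $\overline X_g$ of class $\lambda_g$. Riemann--Roch gives
$$
\chi(L)=d+2,\qquad\chi(L^2)=4d+2,\qquad\chi(\Omega^1\otimes L)=2(d+2)-24 .
$$
By Lemma~\ref{twisted}(a), the index of $\beta_g$ divides the first and the third of these numbers, hence $\gcd(d+2,24)$. By the same lemma $2\beta_g$ is killed by $4d+2$. So the period of $\beta_g$ divides
$$
\gcd(d+2,\,8d+4)=\gcd(d+2,12).
$$

For the opposite divisibilities we apply Proposition~\ref{versal}. If $d+2$ is even, then $\per\beta_g$ is even by Proposition~\ref{examples}(b). If $3$ divides $d+2$, it divides $\per\beta_g$ by Proposition~\ref{three}. If $4$ divides $d+2$, it divides $\per\beta_g$ by Proposition~\ref{four}. As $d+2=g+1$, this proves the first formula.

The period divides the index, so it only remains to see that $8$ divides $\ind\beta_g$ when it divides $d+2$. This follows from the last assertion of Proposition~\ref{four}.
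\end{proof}

Combining the theorem with (\ref{hs}) and the equality $\Pic\overline X_g=\Z\lambda_g$, we obtain:

\begin{corollary}\label{pic}
Set $e=\gcd(g+1,12)$. The group $\Pic X_g$ is infinite cyclic, generated by a line bundle of class $e\lambda_g$. The kernel of $\Br K_g\to\Br X_g$ is cyclic of order $e$. In particular, the polarization comes from a line bundle on the universal family over some dense open subset of $\F_g$ if and only if $g\equiv0$ or $4\bmod 6$. \qed
\end{corollary}

The complete linear system $|\lambda_g|$ is a Severi--Brauer variety of dimension $g$ and class $\pm\beta_g$. Such a variety has a twisted linear subvariety of dimension $k\le g$ exactly when its index divides $k+1$. This gives:

\begin{corollary}
Let $0\le k\le g$. The system $|\lambda_g|$ has a linear subsystem of dimension $k$ defined over $K_g$ if and only if $\gcd(g+1,24)$ divides $k+1$. \qed
\end{corollary}

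\section{Zero-Cycles on the Generic K3 Surface}\label{cycles}

Set
$$
N_g=\frac{24}{\gcd(g^2,12)}=
\begin{cases}
2&\text{if } g\equiv0\bmod6,\\
6&\text{if } g\equiv\pm2\bmod6,\\
8&\text{if } g\equiv3\bmod6,\\
24&\text{if } g\equiv\pm1\bmod6.
\end{cases}
$$

\begin{theorem}\label{index}
For all $g\ge3$, the index of $X_g$ is $N_g$.
\end{theorem}

\begin{proof}
Let $M$ be the generator of $\Pic X_g$ given by Corollary~\ref{pic}. The zero-cycle classes $c_2(X_g)$ and $c_1(M)^2$ have degrees $24$ and $2de^2$. If $g$ is even, then $d$ and $e$ are odd. If $3$ divides $g$, then $d$ and $e$ are prime to $3$. Hence $\gcd(24,2de^2)$ divides $N_g$, and so does $\ind X_g$.

For the converse we again apply Proposition~\ref{versal}. If $g$ is even, then $\ind X_g$ is even by Proposition~\ref{examples}(a). If $g$ is odd, it is divisible by $8$ by Proposition~\ref{examples}(b). It is divisible by $3$ when $g\equiv1\bmod3$ by Proposition~\ref{examples}(c), and when $g\equiv2\bmod3$ by Proposition~\ref{three}. So $N_g$ divides $\ind X_g$.
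\end{proof}

In geometric terms, the degree of every rational multisection of the universal K3 surface of genus $g$ is a multiple of $N_g$, and no larger integer has this property. In particular, there is never a rational section.

Beauville and Voisin \cite{b-v} proved that, on a K3 surface over an algebraically closed field of characteristic zero, the second Chern class and all products of two divisor classes are multiples of a single class $o$ of degree one.

\begin{corollary}
The class $k\cdot o\in\CH_0(\overline X_g)$ comes from $\CH_0(X_g)$ if and only if $N_g$ divides $k$.
\end{corollary}

\begin{proof}
The condition is necessary by Theorem~\ref{index}. The proof of that theorem shows that $\gcd(24,2de^2)=N_g$. So some integral combination of $c_2(X_g)$ and $c_1(M)^2$ has degree $N_g$, and its image is $N_g\cdot o$.
\end{proof}

Thus O'Grady's question has a positive answer in genus $g$ exactly when the image of $\CH_0(X_g)$ in $\CH_0(\overline X_g)$ is generated by $N_g\cdot o$. Since $\CH_0(\overline X_g)$ is torsion free \cite{roitman}, this is the case in all the genera $g\ge3$ treated in \cite{p-s-y}.

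We can also list the Chern classes of vector bundles on $X_g$, at least for formal differences.

\begin{corollary}
There is an element of $K_0(X_g)$ with rank $r$, first Chern class $k\lambda_g$ and second Chern class of degree $c$ if and only if $\gcd(g+1,12)$ divides $k$ and $N_g$ divides $c$.
\end{corollary}

\begin{proof}
Chern classes are defined in the Chow ring of $X_g$, so the conditions are necessary by Corollary~\ref{pic} and Theorem~\ref{index}. Conversely, the element $[M^{k/e}]+(r-1)[\O]$ has the given rank and first Chern class, and has $c_2=0$. Adding the structure sheaf of a closed point $x$ changes only $c_2$, and changes it by $-[x]$. So every multiple of $N_g$ occurs as its degree.
\end{proof}

\section{Results for K3 Surfaces in Projective Space}\label{embedded}

We turn to the generic K3 surface $X_g'\subset\P^g$, defined over the function field of the Hilbert scheme. Its polarization is the class of the line bundle $\O(1)$, which therefore generates $\Pic X_g'$.

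\begin{theorem}
For all $g\ge3$, the index of $X_g'$ is $\gcd(24,2g-2)$.
\end{theorem}

\begin{proof}
The second Chern class has degree $24$, and a linear section of codimension two has degree $2d$. So the index divides $\gcd(24,2d)$.

The surfaces in parts (a), (c), (d) and (e) of Proposition~\ref{examples} all have $\beta(\lambda)=0$. By the last assertion of Proposition~\ref{versal}, their indices divide $\ind X_g'$. Hence $\ind X_g'$ is divisible by $2$ when $d$ is odd, by $4$ when $d\equiv2\bmod4$, by $8$ when $d\equiv0\bmod4$, and by $3$ when $3$ divides $d$. That is, it is divisible by $\gcd(24,2d)$.
\end{proof}

We close by comparing the two generic surfaces in low genus.
$$
\begin{array}{c|cccccccccccc}
g&3&4&5&6&7&8&9&10&11&12&13&14\\ \hline
\per\beta_g&4&1&6&1&4&3&2&1&12&1&2&3\\
\ind\beta_g&4&1&6&1&8&3&2&1&12&1&2&3\\
\ind X_g&8&6&24&2&24&6&8&6&24&2&24&6\\
\ind X_g'&4&6&8&2&12&2&8&6&4&2&24&2
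\end{array}
$$
For $g=3,4,5$ the last row is the degree of the generic complete intersection of type $(4)$, $(2,3)$ or $(2,2,2)$, as one expects. The row above it shows what is lost when no coordinates are chosen. Over its field of moduli, the generic quartic lies in a non-split Severi--Brauer threefold and has no zero-cycle of degree $4$. The generic intersection of three quadrics has none of positive degree less than $24$.

\end{document}
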